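\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\vb}{\bar{v}}
\newcommand{\vt}{\tilde{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!| #1 |\!|\!|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of Well-Posedness of the 3D Stochastic Primitive Equations with Transport Noise}
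\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Brze\'{z}niak and Slav\'{i}k on the existence and uniqueness of global strong solutions of the 3D primitive equations in a bounded cylinder with gradient-dependent multiplicative noise. The maximal solution and its blow-up criterion come from one contraction estimate, in which the nonlinearity is cut off over a moving time window. Blow-up is then excluded by five Lyapunov inequalities and the maximal inequality for non-negative supermartingales. Two of the original structural hypotheses on the noise are not needed, and the smallness conditions are relaxed.
\end{abstract}

{\small\textbf{\textit{MSC2020---}} 35Q86, 60H15, 76M35, 86A05}

\tableofcontents

\section{Introduction}

The primitive equations describe the large-scale motion of an ocean in hydrostatic balance. With a multiplicative white noise they take the form
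\begin{equation}
\label{eq:pe}
\begin{gathered}
\partial_t v + (v\cdot\nabla)v + w\partial_z v + \tfrac{1}{\rho_0}\nabla p + f\vec{k}\times v - \mu\Delta v - \nu\partial_{zz}v = F_v + \sigma_1(v,T)\dot W,\\
\partial_t T + (v\cdot\nabla)T + w\partial_z T - \mu\Delta T - \nu\partial_{zz}T = F_T + \sigma_2(v,T)\dot W,\\
\div v + \partial_z w = 0, \qquad \partial_z p = -g\rho_0\left(1-\beta_T(T-T_r)\right).
\end{gathered}
\end{equation}
The unknowns are the horizontal and vertical velocities $v$ and $w$, the temperature $T$ and the pressure $p$. The numbers $\mu,\nu>0$ and $f,g,\rho_0,\beta_T,T_r$ are physical constants. The coefficients $\sigma_1,\sigma_2$ may involve first derivatives of $v$ and $T$.

For the deterministic system, weak solutions were constructed in \cite{LTW} and global strong solutions in \cite{CT,Kob,KZ}. Additive noise was treated in \cite{GH}, and multiplicative noise without gradient dependence in \cite{DGT,DGTZ}. Brze\'{z}niak and Slav\'{i}k \cite{BS} proved global well-posedness for a class of gradient-dependent noises. Their local solution is built by Galerkin approximation, compactness, and the Skorokhod and Gy\"{o}ngy--Krylov theorems, and their blow-up criterion by restarting the equation at a stopping time. They then bound moments of seven functionals along a nested family of stopping times. The recent paper \cite{SLS} on jump noise follows the same scheme. Agresti, Hieber, Hussein and Saal \cite{AHHS} found another route, through the theory of critical spaces \cite{AV1,AV2} and the $L^4$ estimates of \cite{HK}. They allow linear transport of the full velocity, with parabolicity as the only smallness condition. Their domain is horizontally periodic, and neither their global theorem nor that of \cite{BS} contains the other.

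We reprove both results of \cite{BS}, maximal and global existence, under weaker hypotheses; see Theorems \ref{thm:maximal} and \ref{thm:global} and Remark \ref{rem:compare}. Apart from textbook Sobolev and martingale theory we quote only two linear facts: $H^2$ regularity for the hydrostatic Stokes operator and solvability of the linear equation with additive noise. The proof is short for three reasons.

First, we cut off the nonlinearity when a critical norm of the solution, taken over the last $\delta$ units of time, exceeds a small number that does not depend on $\delta$. The modified equation is solved by contraction on deterministic intervals. Letting $\delta\to0$ gives the maximal solution, and the blow-up criterion reduces to the absolute continuity of the Lebesgue integral. Cut-offs by space-time norms are well known \cite{dBD,Hor,AV1}, as are blow-up criteria in critical norms \cite{AV2}, and smallness of integrals over short intervals is used in \cite{KZ}. The moving window removes the need to restart at stopping times.

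Secondly, we estimate no moments in the global part. Almost sure finiteness is enough, and it follows from a continuous-time form of the supermartingale lemma of Robbins and Siegmund \cite{RS}; compare also \cite{Sch}.

Thirdly, we shorten the a priori estimates. The splitting $v=\vb+\vt$ into barotropic and baroclinic modes, and the passage from $\vt\in L^6$ through $\partial_z v$ to $H^1$, are due to Cao and Titi \cite{CT}. We observe that H\"{o}lder's inequality in $z$ bounds all convective terms of the $L^6$ estimate by a single integral. Moreover, the energy bound is all that we need to know about $\vb$, and no $L^6$ bound on $T$ is required. The deterministic proofs in \cite{KZ,CLT,Kas} also do without an $H^1$ estimate of $\vb$, but they estimate the pressure, which we never do.

Section \ref{sect:setting} contains the setting and the statements. The maximal solution is constructed in Section \ref{sect:maximal} and shown to be global in Section \ref{sect:global}. The Appendix derives the It\^{o} formula we use from the finite-dimensional one.

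\section{Mathematical setting}
\label{sect:setting}

\subsection{Reformulation of the problem}

Let $\Mc=\Mc_0\times(-h,0)$, where $\Mc_0\subset\Rb^2$ is a bounded $C^2$ domain, and let $\Gamma_i$, $\Gamma_b$ and $\Gamma_l$ be its top, bottom and lateral boundary. The operators $\nabla$, $\div$ and $\Delta$ are horizontal, $\nabla_3=(\nabla,\partial_z)$, and $\varphi_z=\partial_z\varphi$. We write
\[
\bar\varphi=\frac1h\int_{-h}^0\varphi\,dz,\qquad \tilde\varphi=\Rc\varphi=\varphi-\bar\varphi .
\]
For a given $\alpha>0$ the boundary conditions are
\begin{equation}
\label{eq:bc}
\begin{gathered}
v_z=0,\quad \nu T_z+\alpha T=0\quad\text{on }\Gamma_i,\qquad v_z=0,\quad T_z=0\quad\text{on }\Gamma_b,\\
v=0,\quad \partial_{\vec n}T=0\quad\text{on }\Gamma_l,
\end{gathered}
\end{equation}
together with $w=0$ on $\Gamma_i\cup\Gamma_b$. The last condition and incompressibility amount to
\[
\div\vb=0,\qquad w=w(v)=-\int_{-h}^z\div v\,dz'.
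\]
The hydrostatic relation determines $p$ from $T$ up to a function independent of $z$, whose gradient is removed by the projection $P_H$ below. The remaining unknown is $U=(U_1,U_2)=(v,T)$. We put $D_v=v\cdot\nabla+w(v)\partial_z$.

\subsection{Function spaces and operators}

We denote by $|\cdot|_q$ the norm of $L^q(\Mc)$, by $(\cdot,\cdot)$ the inner product of $L^2(\Mc)$, and by $|\cdot|_{p,q}$ the norm of $L^p(-h,0;L^q(\Mc_0))$. Constants $c,C>0$ depend only on $\Mc$, the physical constants and $\sigma$. Let
\begin{align*}
H&=\{(v,T)\in L^2(\Mc;\Rb^3)\mid \div\vb=0\text{ in }\Mc_0,\ \vb\cdot\vec n=0\text{ on }\partial\Mc_0\},\\
V&=\{(v,T)\in H\cap H^1(\Mc;\Rb^3)\mid v=0\text{ on }\Gamma_l\}.
\end{align*}
The orthogonal projection $P_H$ onto $H$ changes only $\vb$, and leaves $\vt$ and $T$ as they are. We equip $V$ with the Hilbert norm
\[
\|U\|^2=\mu|\nabla U|_2^2+\nu|U_z|_2^2+\alpha\|T\|_{L^2(\Gamma_i)}^2,
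\]
which is equivalent to the $H^1$ norm. The hydrostatic Stokes operator $A$ is the positive self-adjoint operator in $H$ with $D(A^{1/2})=V$ and $|A^{1/2}U|_2=\|U\|$. Its inverse is compact. By elliptic regularity \cite{Zia}, \cite[Section 4]{PTZ}, every $U\in D(A)$ belongs to $H^2$ and satisfies \eqref{eq:bc}, and
\begin{equation}
\label{eq:elliptic}
AU=-P_H(\mu\Delta U+\nu U_{zz}),\qquad \|U\|_{H^2}\le C|AU|_2 .
\end{equation}
(Separation of the variable $z$ reduces this to $H^2$ regularity for the Stokes operator and the Dirichlet and Neumann Laplacians on $\Mc_0$.)

Let $B(U,U^\sharp)=P_HD_vU^\sharp$ and $B(U)=B(U,U)$. For $U\in D(A)$ the field $(v,w(v))$ is in $H^1$, divergence free and tangent to $\partial\Mc$. Hence
\begin{equation}
\label{eq:cancel}
(D_v\varphi,|\varphi|^{q-2}\varphi)=0,\qquad \varphi\in H^2,\quad q=2,6 .
\end{equation}
We measure $B$ with the two norms
\[
S(\varphi)=|\varphi|_{2,4}+|\varphi_z|_{2,4}\ \le\ N(\varphi)=|\varphi|_{2,4}+|\nabla_3\varphi|_{2,4}.
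\]
The following anisotropic estimates are standard, cf.\ \cite{GMR,PTZ}.

\begin{lemma}
For $\varphi\in H^1$, $q\in\{2,4\}$ and $U,U^\sharp\in D(A)$,
\begin{gather}
\label{eq:lady}
|\varphi|_{2,4}^2\le C|\varphi|_2\|\varphi\|_{H^1},\qquad N(U)^2\le C\|U\|\,|AU|_2,\\
\label{eq:sup}
|\varphi|_{\infty,q}+\|\varphi\|_{L^q(\Gamma_i)}\le C\left(|\varphi|_{2,q}+|\varphi_z|_{2,q}\right),\\
\label{eq:B}
|B(U,U^\sharp)|_2\le C\left(S(U)N(U^\sharp)+N(U)S(U^\sharp)\right)\le CN(U)N(U^\sharp).
\end{gather}
\end{lemma}

\begin{proof}
Integrating the 2D Ladyzhenskaya inequality in $z$ gives the first bound in \eqref{eq:lady}, and the second follows from it and \eqref{eq:elliptic}. For \eqref{eq:sup}, take the $L^q(\Mc_0)$ norm of $\sup_z|\varphi|\le\int_{-h}^0(h^{-1}|\varphi|+|\varphi_z|)\,dz$. Finally,
\[
|D_vU^\sharp|_2\le|v|_{\infty,4}|\nabla U^\sharp|_{2,4}+|w(v)|_{\infty,4}|U^\sharp_z|_{2,4},
\]
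where $|v|_{\infty,4}\le CS(v)$ by \eqref{eq:sup} and $|w(v)|_{\infty,4}\le C|\nabla v|_{2,4}$ by the definition of $w(v)$.
\end{proof}

The force $F_U=P_H(F_v,F_T)$ is assumed to be progressively measurable and to lie in $L^2(\Omega;L^2(0,t;H))$ for every $t>0$. We collect the lower order terms in
\[
F(U)=P_H\Big(f\vec k\times v-\beta_Tg\nabla\int_z^0T\,dz',\ 0\Big)-F_U,\qquad \vec k\times v=(-v_2,v_1),
\]
so that
\begin{equation}
\label{eq:F}
|F(U)|_2\le C\|U\|+|F_U|_2,\qquad |F(U)-F(U^\sharp)|_2\le C\|U-U^\sharp\|.
\end{equation}

Let $\Uc$ be a Hilbert space with orthonormal basis $(e_k)_{k\ge1}$, and let $L_2$ denote Hilbert--Schmidt operators. The noise coefficient is a map $\sigma=(\sigma_1,\sigma_2):D(A)\to L_2(\Uc,V)$. For maximal existence we assume that, for $U,U^\sharp\in D(A)$,
\begin{equation}
\label{eq:sigma.lip}
\|\sigma(U)-\sigma(U^\sharp)\|_{L_2(\Uc,V)}^2\le C\|U-U^\sharp\|^2+\gamma|A(U-U^\sharp)|_2^2 .
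\end{equation}
For global existence we assume in addition that
\begin{align}
\label{eq:sigma.H}
\|\sigma(U)\|_{L_2(\Uc,H)}^2&\le C(1+|U|_2^2)+\eta_0\|U\|^2,\\
\label{eq:sigma.6}
\textstyle\sum_k|\Rc\sigma_1(U)e_k|_6^2&\le C(1+|\vt|_6^2)(1+\|U\|^2),\\
\label{eq:sigma.z}
\textstyle\sum_k|\partial_z\sigma_j(U)e_k|_2^2&\le C(1+\|U\|^2)+\eta_3|\nabla_3\partial_zU_j|_2^2,\qquad j=1,2.
\end{align}
The constants $\gamma,\eta_0,\eta_3$ are named as in \cite{BS}.

\subsection{Stochastic preliminaries}

We fix a filtered probability space $(\Omega,\Fc,(\Fc_t)_{t\ge0},\Pb)$ satisfying the usual conditions and a cylindrical $(\Fc_t)$-Wiener process $W$ on $\Uc$. Put $\Ec_t=C([0,t];V)\cap L^2(0,t;D(A))$. For $\lambda\in(0,1]$ and a bounded stopping time $\tau$ let
\[
\tn{Z}_\tau=\Big(\Eb\int_0^\tau|AZ|_2^2\,ds\Big)^{1/2}+\lambda\Big(\Eb\sup_{[0,\tau]}\|Z\|^2\Big)^{1/2},
\]
and let $X_\tau$ be the Banach space of adapted processes with paths in $\Ec_\tau$ and $\tn{Z}_\tau<\infty$. As a set it does not depend on $\lambda$.

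Let $Z_0\in L^2(\Omega,\Fc_0;V)$, and let $G$ and $\Phi$ be progressively measurable with values in $H$ and $L_2(\Uc,V)$, such that
\[
[G]^2:=\Eb\int_0^t|G|_2^2\,ds<\infty,\qquad [\Phi]^2:=\Eb\int_0^t\|\Phi\|_{L_2(\Uc,V)}^2\,ds<\infty .
\]
By the classical variational theory in the triple $D(A)\subset V\subset H$, see \cite{Par} or \cite[Theorems 4.2.4 and 4.2.5]{LR}, the linear equation
\begin{equation}
\label{eq:linear}
dZ+AZ\,ds=G\,ds+\Phi\,dW,\qquad Z(0)=Z_0,
\end{equation}
has a unique solution $Z\in X_t$, and
\begin{equation}
\label{eq:energy}
d\|Z\|^2+2|AZ|_2^2\,ds=\big(2(G,AZ)+\|\Phi\|_{L_2(\Uc,V)}^2\big)\,ds+2(Z,\Phi\,dW)_V .
\end{equation}

\begin{lemma}
\label{lem:linear}
If $Z_0=0$, then $\tn{Z}_t\le c_0[G]+(2^{-1/2}+c_0\lambda)[\Phi]$ with an absolute constant $c_0$.
\end{lemma}

\begin{proof}
Let $x^2=\Eb\int_0^t|AZ|_2^2\,ds$ and $y^2=\Eb\sup_{[0,t]}\|Z\|^2$. Taking expectations in \eqref{eq:energy} gives $2x^2\le2[G]x+[\Phi]^2$, so $x\le[G]+2^{-1/2}[\Phi]$. Taking the supremum first, and using the Burkholder--Davis--Gundy inequality for first moments with its constant $C_{BDG}$, gives $y^2\le[G]^2+[\Phi]^2+2C_{BDG}\,y[\Phi]$. Hence $y\le[G]+(1+2C_{BDG})[\Phi]$.
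\end{proof}

\subsection{Definition of solutions}

Given $U_0\in L^2(\Omega,\Fc_0;V)$, the system \eqref{eq:pe} becomes
\begin{equation}
\label{eq:abstract}
dU+[AU+B(U)+F(U)]\,dt=\sigma(U)\,dW,\qquad U(0)=U_0 .
\end{equation}
We use the notions of solution of \cite[Definition 2.3]{BS}.

\begin{definition}
A \emph{local pathwise solution} is a pair $(U,\tau)$, where $\tau$ is a stopping time, $U\in X_{t\wedge\tau}$ for all $t\ge0$, and the integrated form of \eqref{eq:abstract} holds in $H$ up to time $\tau$.

A pair $(U,\xi)$ is a \emph{maximal pathwise solution} if there are stopping times $\tau_n\nearrow\xi$ such that each $(U,\tau_n)$ is a local pathwise solution, and if every local pathwise solution $(\hat U,\hat\tau)$ satisfies, almost surely, $\hat\tau\le\xi$ and $\hat U=U$ up to time $\hat\tau$. It is \emph{global} if $\xi=\infty$ almost surely.
\end{definition}

By this definition there is at most one maximal pathwise solution.

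\subsection{Main results}

\begin{theorem}
\label{thm:maximal}
Let $U_0\in L^2(\Omega,\Fc_0;V)$ and let \eqref{eq:sigma.lip} hold with $\gamma<2$. Then \eqref{eq:abstract} has a unique maximal pathwise solution $(U,\xi)$. Almost surely $\xi>0$, and
\begin{equation}
\label{eq:blowup}
\sup_{[0,\xi)}\|U\|^2+\int_0^\xi|AU|_2^2\,ds=\infty\qquad\text{on }\{\xi<\infty\}.
\end{equation}
The times $\tau_n$ can be chosen so that $\tau_n\le n$, $\tau_n<\xi$ and, whenever $p\ge2$ and $U_0\in L^p(\Omega;V)$,
\begin{equation}
\label{eq:moments}
\Eb\Big[\sup_{[0,\tau_n]}\|U\|^p+\int_0^{\tau_n}\|U\|^{p-2}|AU|_2^2\,ds\Big]<\infty .
\end{equation}
\end{theorem}

\begin{theorem}
\label{thm:global}
Let $U_0\in L^2(\Omega,\Fc_0;V)$ and let \eqref{eq:sigma.lip}--\eqref{eq:sigma.z} hold with
\begin{equation}
\label{eq:small}
\gamma<2,\qquad\eta_0<2,\qquad\eta_3<2(\mu\wedge\nu).
\end{equation}
Then \eqref{eq:abstract} has a unique global pathwise solution.
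\end{theorem}

\begin{remark}
\label{rem:compare}
These statements contain \cite[Theorems 2.5 and 2.6]{BS}. The inequalities \eqref{eq:sigma.lip}--\eqref{eq:sigma.z} are among the hypotheses made there. We have stated them on $D(A)$ and with $\|U\|=|A^{1/2}U|_2$, which is how they are used in \cite{BS}. It does not matter whether $\sigma_1$ is taken before or after the projection $P_H$, since $\Rc$ and $\partial_z$ annihilate the difference. In \cite{BS} the constants satisfy
\[
\gamma<\frac{2}{C_{BDG}^2},\qquad\eta_0<\frac{2}{3+2C_{BDG}^2},\qquad\eta_3<\frac{\mu\wedge\nu}{2C_{BDG}^2}.
\]
This implies \eqref{eq:small}, because a Brownian motion stopped on leaving $(-1,1)$ shows that $C_{BDG}\ge1$. We do not need the remaining hypotheses of \cite{BS}. These include an $L^6$ bound on $\sigma_2$, a separate $H^1$ bound on $\bar\sigma_1$, a trace of $F_T$ on $\Gamma_i$, and a sixth moment of $U_0$.

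The proof of Theorem \ref{thm:maximal} uses the boundary conditions only through the positivity and self-adjointness of $A$ and the $H^2$ bound in \eqref{eq:elliptic}. Like \cite[Theorem 2.5]{BS}, it therefore applies also to the physical boundary conditions, in which $v=0$ on $\Gamma_b$; see \cite{Zia,PTZ} for the $H^2$ bound in that case.
\end{remark}

\section{Existence of maximal solutions}
\label{sect:maximal}

Throughout this section the hypotheses of Theorem \ref{thm:maximal} are in force.

\subsection{Approximation scheme}

For $\kappa,\delta>0$ let $\theta(r)=\min\{1,(2-r/\kappa)_+\}$. This function equals $1$ on $[0,\kappa]$, vanishes on $[2\kappa,\infty)$ and has Lipschitz constant $1/\kappa$. For $u\in\Ec_t$ define
\[
m_\delta(u)(s)=\Big(\int_{(s-\delta)_+}^sN(u(r))^4\,dr\Big)^{1/4},\qquad \Theta_\delta u=\theta(m_\delta(u))\,u .
\]
By \eqref{eq:lady} the function $m_\delta(u)$ is finite and continuous. It vanishes at $0$, and its value at $s$ depends only on $u|_{[0,s]}$. We study the modified equation
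\begin{equation}
\label{eq:modified}
dU+[AU+B(\Theta_\delta U)+F(U)]\,dt=\sigma(U)\,dW,\qquad U(0)=U_0,
\end{equation}
whose local pathwise solutions are defined as for \eqref{eq:abstract}.

\begin{lemma}
\label{lem:cutoff}
Let $I=[t_0,t_1]$ have length at most $\delta$ and let $u,u^\sharp\in\Ec_{t_1}$. Then $\|B(\Theta_\delta u)\|_{L^2(I;H)}\le C\kappa^2$. If $u=u^\sharp$ on $[0,t_0]$, then
\[
\|B(\Theta_\delta u)-B(\Theta_\delta u^\sharp)\|_{L^2(I;H)}\le C\kappa\Big(\sup_I\|u-u^\sharp\|+\|A(u-u^\sharp)\|_{L^2(I;H)}\Big).
\]
\end{lemma}

\begin{proof}
Write $\vartheta=\theta(m_\delta(u))$ and $\vartheta^\sharp=\theta(m_\delta(u^\sharp))$. If $s\in I$ and $\vartheta(s)>0$, then $\int_{t_0}^sN(u)^4\,dr\le(2\kappa)^4$. Taking the supremum over such $s$ we get
\begin{equation}
\label{eq:window}
\|N(\Theta_\delta u)\|_{L^4(I)}\le\|\one_{\{\vartheta>0\}}N(u)\|_{L^4(I)}\le2\kappa,
\end{equation}
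and likewise for $u^\sharp$. With \eqref{eq:B} this proves the first claim.

Let $d=\|N(u-u^\sharp)\|_{L^4(I)}$. Since $u=u^\sharp$ on $[0,t_0]$, we have $|\vartheta-\vartheta^\sharp|\le d/\kappa$ on $I$. Where $\vartheta\ge\vartheta^\sharp$ write $\vartheta u-\vartheta^\sharp u^\sharp=\vartheta^\sharp(u-u^\sharp)+(\vartheta-\vartheta^\sharp)u$, and argue symmetrically elsewhere. This gives
\[
N(\Theta_\delta u-\Theta_\delta u^\sharp)\le N(u-u^\sharp)+\frac d\kappa\left(\one_{\{\vartheta>0\}}N(u)+\one_{\{\vartheta^\sharp>0\}}N(u^\sharp)\right).
\]
By \eqref{eq:window} the $L^4(I)$ norm of the right-hand side is at most $5d$. Bilinearity, \eqref{eq:B} and \eqref{eq:window} now bound the difference in the second claim by $C\kappa d$. It remains to estimate $d$ by \eqref{eq:lady}.
\end{proof}

\begin{proposition}
\label{prop:modified}
There are $\kappa,\delta_0>0$ such that for every $\delta\le\delta_0$ the equation \eqref{eq:modified} has a solution belonging to $X_t$ for all $t$. Every local pathwise solution of \eqref{eq:modified} is a restriction of it.
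\end{proposition}

\begin{proof}
Let $t_0\ge0$ and let $\tau\le t_0+\delta$ be a stopping time. For $u\in X_\tau$ let $\Jc u$ be the solution of \eqref{eq:linear} with
\[
Z_0=U_0,\qquad G=-\one_{[0,\tau]}\left(B(\Theta_\delta u)+F(u)\right),\qquad\Phi=\one_{[0,\tau]}\sigma(u).
\]
These data are square integrable by Lemma \ref{lem:cutoff}, \eqref{eq:F} and \eqref{eq:sigma.lip}. If $u^\sharp\in X_\tau$ agrees with $u$ on $[0,t_0\wedge\tau]$, the same three bounds, applied pathwise on $[t_0\wedge\tau,\tau]$, give
\[
[G-G^\sharp]\le\frac{C(\kappa+\sqrt\delta)}{\lambda}\tn{u-u^\sharp}_\tau,\qquad
[\Phi-\Phi^\sharp]\le\Big(\sqrt\gamma+\frac{C\sqrt\delta}{\lambda}\Big)\tn{u-u^\sharp}_\tau .
\]
By Lemma \ref{lem:linear},
\begin{equation}
\label{eq:contraction}
\tn{\Jc u-\Jc u^\sharp}_\tau\le q\,\tn{u-u^\sharp}_\tau,\qquad q=\sqrt{\gamma/2}+C\lambda+C(\kappa+\sqrt\delta)/\lambda .
\end{equation}
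Since $\gamma<2$, we can choose first $\lambda$, and then $\kappa$ and $\delta_0$, so that $q<1$ for all $\delta\le\delta_0$.

Both claims follow by induction over $t_0=0,\delta,2\delta,\dots$. Suppose that a solution $U\in X_{t_0}$ has been found, and take $\tau=t_0+\delta$. The extensions of $U$ form a closed subset of $X_\tau$. It contains the extension by $e^{-(s-t_0)A}U(t_0)$, and $\Jc$ maps it into itself. By \eqref{eq:contraction} it contains a fixed point of $\Jc$, which solves \eqref{eq:modified} on $[0,t_0+\delta]$.

Next let $(\hat U,\hat\tau)$ be a local pathwise solution of \eqref{eq:modified} with $\hat U=U$ on $[0,t_0\wedge\hat\tau]$, and take $\tau=(t_0+\delta)\wedge\hat\tau$. On $[0,\tau]$ we have $\Jc\hat U=\hat U$, since the difference solves $y'+Ay=0$, $y(0)=0$ pathwise. Likewise $\Jc U=U$. So \eqref{eq:contraction} gives $\hat U=U$ on $[0,\tau]$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:maximal}}

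Let $U^n$ be the solution of \eqref{eq:modified} with $\delta=\delta_n=\delta_0/n$, and define the positive stopping time
\[
\rho_n=\inf\{s\ge0\mid m_{\delta_n}(U^n)(s)\ge\kappa\}.
\]
The cut-off is inactive up to $\rho_n$, so $(U^n,\rho_n)$ is a local pathwise solution of \eqref{eq:abstract}.

Let $(\hat U,\hat\tau)$ be any local pathwise solution of \eqref{eq:abstract}. Let $\hat\rho_n$ be the minimum of $\hat\tau$ and the first time at which $m_{\delta_n}(\hat U)$ reaches $\kappa$. Then $(\hat U,\hat\rho_n)$ solves \eqref{eq:modified} with $\delta=\delta_n$, so $\hat U=U^n$ up to $\hat\rho_n$. Consequently
\begin{equation}
\label{eq:agree}
\hat\rho_n=\hat\tau\wedge\rho_n\qquad\text{and}\qquad\hat U=U^n\text{ up to time }\hat\tau\wedge\rho_n .
\end{equation}
For $(\hat U,\hat\tau)=(U^{n-1},\rho_{n-1})$ we have $\hat\rho_n=\rho_{n-1}$, because $m_{\delta_n}\le m_{\delta_{n-1}}$. Hence $\rho_{n-1}\le\rho_n$, and $U^n=U^{n-1}$ up to $\rho_{n-1}$. We may therefore define $\xi=\lim_n\rho_n>0$ and $U=U^n$ up to time $\rho_n$.

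On $\{\xi<\infty\}$ all $\rho_n$ are finite, and so
\[
\int_{(\rho_n-\delta_n)_+}^{\rho_n}N(U)^4\,ds=\kappa^4\qquad\text{for every }n .
\]
Since $\delta_n\to0$, the function $N(U)^4$ cannot be integrable on $(0,\xi)$. By \eqref{eq:lady} this proves \eqref{eq:blowup}.

By \eqref{eq:agree}, every local pathwise solution $(\hat U,\hat\tau)$ agrees with $U$ on $[0,\hat\tau]\cap[0,\xi)$. Its paths lie in $\Ec_{t\wedge\hat\tau}$ for all $t$, so \eqref{eq:blowup} forces $\hat\tau<\xi$ on $\{\xi<\infty\}$. Finally, the stopping times
\[
\tau_n=n\wedge\rho_n\wedge\inf\Big\{s\ge0\ \Big|\ \|U^n(s)\|^2+\int_0^s|AU^n|_2^2\,dr\ge\|U_0\|^2+n\Big\}
\]
increase to $\xi$, and each $(U,\tau_n)$ is a local pathwise solution. Thus $(U,\xi)$ is maximal and $\tau_n<\xi$. The random variable in \eqref{eq:moments} is at most $2(\|U_0\|^2+n)^{p/2}$. \qed

\section{Existence of global solution}
\label{sect:global}

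We now assume the hypotheses of Theorem \ref{thm:global}, and $(U,\xi)$ denotes the maximal solution. For a non-negative process $Y$ we write $Y\in L^1_\xi$ if $\int_0^\xi Y\,ds<\infty$ a.s.\ on $\{\xi<\infty\}$, and $Y\in L^\infty_\xi$ if $\sup_{[0,\xi)}Y<\infty$ a.s.\ on $\{\xi<\infty\}$. By \eqref{eq:blowup} it suffices to show that $\|U\|^2\in L^\infty_\xi$ and $|AU|_2^2\in L^1_\xi$.

We call $\psi\in C^2(V;\Rb)$ \emph{admissible} if $D\psi$ and $D^2\psi$ are bounded on bounded sets and there is a continuous map $\psi':D(A)\to H$ such that
\[
D\psi(u)u^\sharp=(\psi'(u),u^\sharp),\qquad|\psi'(u)|_2\le C(1+\|u\|)^4|Au|_2,\qquad u\in D(A),\ u^\sharp\in V .
\]
For such $\psi$, Theorem \ref{thm:ito} gives $d\psi(U)=\Lc\psi\,dt+dM$ on each $[0,\tau_n]$, where $M$ is a continuous local martingale and
\[
\Lc\psi=-\big(AU+B(U)+F(U),\psi'(U)\big)+\frac12\sum_kD^2\psi(U)\big(\sigma(U)e_k,\sigma(U)e_k\big).
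\]
The next lemma, a version of the one in \cite{RS}, is the only probabilistic argument in this section.

\begin{lemma}
\label{lem:lyapunov}
Let $\psi\ge0$ be admissible. Let $R,Y\ge0$ be progressively measurable and locally integrable on $[0,\xi)$, and suppose that
\[
\Lc\psi+Y\le R\,(1+\psi(U))\qquad\text{for almost all }(t,\omega)\text{ with }t<\xi .
\]
If $R\in L^1_\xi$, then $\psi(U)\in L^\infty_\xi$ and $Y\in L^1_\xi$.
\end{lemma}

\begin{proof}
Put $\zeta(t)=(1+\psi(U_0))^{-1}\exp(-\int_0^tR\,ds)$. By the product rule, for $t<\xi$,
\[
\zeta(t)\big(1+\psi(U(t))\big)+\int_0^t\zeta Y\,ds\le1+\int_0^t\zeta\,dM=:L(t).
\]
Thus $L(\cdot\wedge\tau_n)$ is a non-negative local martingale, hence a supermartingale, and $\Pb(\sup_{[0,\tau_n]}L>K)\le1/K$. Letting $n\to\infty$ and then $K\to\infty$ shows that $\sup_{[0,\xi)}L<\infty$ almost surely. Since $R\in L^1_\xi$, we also have $\inf_{[0,\xi)}\zeta>0$ a.s.\ on $\{\xi<\infty\}$.
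\end{proof}

All the estimates below are made at a fixed $(t,\omega)$ with $U\in D(A)$, and we write $\psi$ for $\psi(U)$. The local integrability of $R$ and $Y$ always follows from $U\in\Ec_{\tau_n}$.

\begin{proposition}
\label{prop:l2}
We have $|U|_2\in L^\infty_\xi$ and $R_0:=1+\|U\|^2+|F_U|_2^2\in L^1_\xi$.
\end{proposition}

\begin{proof}
Take $\psi=|U|_2^2$, with $\psi'=2U$. By \eqref{eq:cancel}, \eqref{eq:F} and \eqref{eq:sigma.H},
\[
\Lc\psi\le-(2-\eta_0)\|U\|^2+C(\|U\|+|F_U|_2)|U|_2+C(1+\psi)\le-c\|U\|^2+C(1+|F_U|_2^2)(1+\psi).
\]
Now apply Lemma \ref{lem:lyapunov}.
\end{proof}

Note that $|F(U)|_2^2+\|\sigma(U)\|_{L_2(\Uc,H)}^2\le CR_0$.

\subsection{$L^6$ estimates}

\begin{proposition}
\label{prop:l6}
We have $|\vt|_6\in L^\infty_\xi$.
\end{proposition}

\begin{proof}
Put $\phi=|\vt|^3$, $\chi=|\vt|^4\vt$ and $\psi=|\vt|_6^6=|\phi|_2^2$. Since $H^1\subset L^6$, the function $\psi$ is a continuous polynomial on $V$. Since $H^2\subset L^\infty$, the map $\psi'=6(\Rc\chi,0)$ is continuous from $D(A)$ to $H$. The H\"{o}lder and Sobolev inequalities give
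\begin{equation}
\label{eq:chi}
|\chi|_2\le|\phi|_2^{2/3}|\phi|_6\le C\psi^{1/3}\|\phi\|_{H^1},
\end{equation}
and $\|\phi\|_{H^1}\le C|\vt|_6^2\|\vt\|_{H^2}$. So $\psi$ is admissible.

\emph{Dissipation.} As $v_{zz}$ has vertical mean zero, integration by parts gives
\[
(AU,\psi')=-6(\mu\Delta\vt+\nu\vt_{zz},\chi)\ge6(\mu\wedge\nu)\int_\Mc|\vt|^4|\nabla_3\vt|^2\ge c\|\phi\|_{H^1}^2 .
\]
The last step uses the Poincar\'{e} inequality for $\phi$, which vanishes on $\Gamma_l$.

\emph{Convection.} We have $D_vv=D_v\vt+(v\cdot\nabla)\vb$. Subtracting the vertical mean, and integrating $w\vt_z$ by parts in $z$, we obtain
\[
\Rc D_vv=D_v\vt+(\vt\cdot\nabla)\vb-\overline{D_v\vt},\qquad\overline{D_v\vt}=\overline{(\vt\cdot\nabla)\vt+(\div v)\vt}.
\]
The term $D_v\vt$ is orthogonal to $\chi$ by \eqref{eq:cancel}. Consider the two functions on $\Mc_0$
\[
\Lambda=\big(\,\overline{|\nabla v|^2}\,\big)^{1/2},\qquad Q=\big(\,\overline{|\vt|^6}\,\big)^{1/6}.
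\]
H\"{o}lder's inequality in $z$ gives $|\nabla\vb|\le\Lambda$, $|\overline{D_v\vt}|\le C\Lambda Q$ and $\overline{|\chi|}\le Q^5$. Both remaining terms are therefore bounded by the same integral, and by \eqref{eq:lady}
\[
|(B(U),\psi')|\le C\int_{\Mc_0}\Lambda Q^6=\frac Ch\int_\Mc\Lambda\phi^2\le C\|\Lambda\|_{L^2(\Mc_0)}|\phi|_{2,4}^2\le C\|U\|\psi^{1/2}\|\phi\|_{H^1}.
\]

\emph{Force and noise.} By \eqref{eq:chi}, $|(F(U),\psi')|\le CR_0^{1/2}\psi^{1/3}\|\phi\|_{H^1}$. By \eqref{eq:sigma.6}, the second order term of $\Lc\psi$ is at most
\[
15\,|\vt|_6^4\sum_k|\Rc\sigma_1(U)e_k|_6^2\le CR_0(1+\psi).
\]

Young's inequality now yields $\Lc\psi\le CR_0(1+\psi)$, and Lemma \ref{lem:lyapunov} applies.
\end{proof}

\subsection{$H^1$ estimates}

We first estimate the vertical derivatives. Put $\alpha_1=0$ and $\alpha_2=\alpha/\nu$. By \eqref{eq:bc}, the component $\varphi=U_j$ satisfies $\varphi_z+\alpha_j\varphi=0$ on $\Gamma_i$ and $\varphi_z=0$ on $\Gamma_b$.

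\begin{lemma}
\label{lem:vertical}
For $U\in D(A)$ and $\varphi=U_j$, $j=1,2$, we have $(\Delta\varphi,\varphi_{zz})\ge|\nabla\varphi_z|_2^2$ and
\begin{equation}
\label{eq:J}
J_j:=(D_v\varphi,\varphi_{zz})=\int_\Mc\Big[(\div v)|\varphi_z|^2-(v_z\cdot\nabla)\varphi\cdot\varphi_z\Big]-\alpha_j\int_{\Gamma_i}(v\cdot\nabla)\varphi\cdot\varphi .
\end{equation}
\end{lemma}

\begin{proof}
The operator $-d^2/dz^2$ with the above boundary conditions is associated with the form $\int_{-h}^0|b'|^2\,dz+\alpha_j|b(0)|^2$ on $H^1(-h,0)$. Let $b_\ell$ be its orthonormal eigenfunctions and $\lambda_\ell$ its eigenvalues. The coefficients $\varphi_\ell=\int_{-h}^0\varphi b_\ell\,dz$ lie in $H^2(\Mc_0)$ and satisfy the Dirichlet ($j=1$) or Neumann ($j=2$) condition. By Parseval's identity and Green's formula,
\[
(\Delta\varphi,\varphi_{zz})=\sum_\ell\lambda_\ell\|\nabla\varphi_\ell\|_{L^2(\Mc_0)}^2=|\nabla\varphi_z|_2^2+\alpha_j\|\nabla\varphi\|_{L^2(\Gamma_i)}^2 .
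\]
Next, $(v\cdot\nabla)\varphi\in H^1$, and integrating this part of $J_j$ by parts in $z$ gives
\[
J_j=-\alpha_j\int_{\Gamma_i}(v\cdot\nabla)\varphi\cdot\varphi-\int_\Mc(v_z\cdot\nabla)\varphi\cdot\varphi_z-\frac12\int_\Mc v\cdot\nabla|\varphi_z|^2+\frac12\int_\Mc w\,\partial_z|\varphi_z|^2 .
\]
Each of the last two terms equals $\frac12\int_\Mc(\div v)|\varphi_z|^2$, because $v=0$ on $\Gamma_l$, $w=0$ on $\Gamma_i\cup\Gamma_b$ and $w_z=-\div v$.
\end{proof}

\begin{proposition}
\label{prop:S}
We have $S(U)^4\in L^1_\xi$.
\end{proposition}

\begin{proof}
For $j=1,2$ let
\[
\psi_j=|\partial_zU_j|_2^2+\alpha_j\|U_j\|_{L^2(\Gamma_i)}^2,\qquad Y_j=\|U_j\|_{H^1}^2+\|\partial_zU_j\|_{H^1}^2 .
\]
By \eqref{eq:lady} and \eqref{eq:sup},
\begin{equation}
\label{eq:SY}
S(U_j)^4\le C(|U|_2^2+\psi_j)Y_j,\qquad|\nabla U_j|_{\infty,2}+\|\nabla U_j\|_{L^2(\Gamma_i)}\le CY_j^{1/2}.
\end{equation}
The quadratic forms $\psi_j$ are admissible, with $\psi_1'=-2(v_{zz},0)$ and $\psi_2'=-2(0,T_{zz})$. Here $\psi_1'\in H$ because $v_{zz}$ has vertical mean zero. By \eqref{eq:sigma.z} and the trace inequality $\|\varphi\|_{L^2(\Gamma_i)}^2\le\varepsilon|\varphi_z|_2^2+C_\varepsilon|\varphi|_2^2$, the second order term of $\Lc\psi_j$ satisfies, for every $\varepsilon>0$,
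\[
\sum_k\psi_j(\sigma(U)e_k)\le(\eta_3+\varepsilon)|\nabla_3\partial_zU_j|_2^2+C_\varepsilon R_0 .
\]
Also $|(F(U),\psi_j')|\le\varepsilon|\nabla_3\partial_zU_j|_2^2+C_\varepsilon R_0$, while Lemma \ref{lem:vertical} gives $(AU,\psi_j')\ge2(\mu\wedge\nu)|\nabla_3\partial_zU_j|_2^2$. Since $\eta_3<2(\mu\wedge\nu)$ and $Y_j\le|\nabla_3\partial_zU_j|_2^2+CR_0$, we conclude that
\begin{equation}
\label{eq:Lj}
\Lc\psi_j+cY_j\le CR_0+2|J_j|,\qquad j=1,2 .
\end{equation}

\emph{Velocity.} For $j=1$ there is no boundary term in \eqref{eq:J}, and the integrand is linear in $\nabla v=\nabla\vb+\nabla\vt$ and quadratic in $v_z$. We leave the part containing $\nabla\vb$ as it is. In the other part we integrate by parts horizontally, using $\vt=0$ on $\Gamma_l$. With \eqref{eq:lady} and $|v_z|_3^2\le C|v_z|_2\|v_z\|_{H^1}$ this gives
\begin{align*}
|J_1|&\le C\|\nabla\vb\|_{L^2(\Mc_0)}|v_z|_{2,4}^2+C|\vt|_6|v_z|_3|\nabla v_z|_2\\
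&\le C\|U\|\psi_1^{1/2}Y_1^{1/2}+C|\vt|_6\psi_1^{1/4}Y_1^{3/4}
\le\varepsilon Y_1+C_\varepsilon\big(R_0+|\vt|_6^4\big)\psi_1 .
\end{align*}
By Propositions \ref{prop:l2} and \ref{prop:l6}, $R_0+|\vt|_6^4\in L^1_\xi$. Hence \eqref{eq:Lj} and Lemma \ref{lem:lyapunov} give $\psi_1\in L^\infty_\xi$ and $Y_1\in L^1_\xi$. By \eqref{eq:SY}, $S(v)^4\in L^1_\xi$.

\emph{Temperature.} In each of the three terms of $J_2$ we use H\"{o}lder's inequality on horizontal slices, with the factor containing a horizontal derivative in $L^2(\Mc_0)$ and the other two in $L^4(\Mc_0)$. By \eqref{eq:sup}, \eqref{eq:SY} and Young's inequality,
\[
|J_2|\le CY_1^{1/2}S(T)^2+CY_2^{1/2}S(v)S(T)\le\varepsilon Y_2+C_\varepsilon\big(Y_1+S(v)^4\big)\big(|U|_2^2+\psi_2\big).
\]
We already know that $(Y_1+S(v)^4)(1+|U|_2^2)\in L^1_\xi$. So \eqref{eq:Lj} and Lemma \ref{lem:lyapunov} give $\psi_2\in L^\infty_\xi$ and $Y_2\in L^1_\xi$. By \eqref{eq:SY}, $S(T)^4\in L^1_\xi$.
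\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}

Fix $\eta\in(\gamma,2)$. From \eqref{eq:sigma.lip} with $U^\sharp=0$ we get $\|\sigma(U)\|_{L_2(\Uc,V)}^2\le C(1+\|U\|^2)+\eta|AU|_2^2$. Take $\psi=\|U\|^2$, with $\psi'=2AU$. By \eqref{eq:B}, \eqref{eq:lady} and Young's inequality,
\begin{align*}
\Lc\psi&\le-(2-\eta)|AU|_2^2+CS(U)\|U\|^{1/2}|AU|_2^{3/2}+CR_0^{1/2}|AU|_2+CR_0\\
&\le-c|AU|_2^2+C\big(R_0+S(U)^4\big)(1+\psi).
\end{align*}
Propositions \ref{prop:l2} and \ref{prop:S} and Lemma \ref{lem:lyapunov} show that $\|U\|^2\in L^\infty_\xi$ and $|AU|_2^2\in L^1_\xi$. In view of \eqref{eq:blowup}, $\Pb(\xi<\infty)=0$. Uniqueness is part of Theorem \ref{thm:maximal}. \qed

\appendix

\section{The It\^{o} Lemma}

Formulas of the following kind go back to \cite{Par}; see also \cite[Appendix A]{BS}.

\begin{theorem}
\label{thm:ito}
Let $\psi$ be admissible and let $\tau$ be a bounded stopping time. Let $U$ be adapted with paths in $\Ec_\tau$, and suppose that $dU=G\,dt+\Phi\,dW$ on $[0,\tau]$, where $G$ and $\Phi$ are progressively measurable with paths in $L^2(0,\tau;H)$ and $L^2(0,\tau;L_2(\Uc,V))$. Then on $[0,\tau]$
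\[
d\psi(U)=\Big[(\psi'(U),G)+\frac12\sum_kD^2\psi(U)(\Phi e_k,\Phi e_k)\Big]\,dt+D\psi(U)\Phi\,dW .
\]
\end{theorem}

The maximal solution meets these assumptions on $[0,\tau_n]$, by \eqref{eq:lady}, \eqref{eq:B}, \eqref{eq:F} and \eqref{eq:sigma.lip}.

\begin{proof}
Let $P_m$ be the projection onto the first $m$ eigenvectors of $A$. By the finite-dimensional It\^{o} formula, the claim holds with $(P_mU,P_mG,P_m\Phi)$ in place of $(U,G,\Phi)$. On each of $H$, $V$ and $D(A)$ the $P_m$ are contractions converging strongly to the identity. Hence $\psi(P_mU)\to\psi(U)$ at every time, and all the integrands converge at almost every time.

The two drift integrands are dominated by $K|AU|_2|G|_2$ and $K\|\Phi\|_{L_2(\Uc,V)}^2$, where $K$ depends only on $\psi$ and $\sup_{[0,\tau]}\|U\|$. So their integrals converge almost surely. The stochastic integrand is dominated by $K\|\Phi\|_{L_2(\Uc,V)}$, so it converges almost surely in $L^2(0,\tau;L_2(\Uc,\Rb))$. The stochastic integrals therefore converge in probability, uniformly in time.
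\end{proof}

\end{document}
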